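# Large deviations for weakly interacting diffusions without uniqueness: a sharp continuity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider empirical measures of Itô diffusions that interact through both drift and diffusion coefficient. Budhiraja, Dupuis and Fischer proved a Laplace principle assuming strong solvability of the particle system and uniqueness for a controlled McKean–Vlasov equation. We show that the first assumption is never needed. For uniformly elliptic noise we remove the second as well, provided the diffusion matrix is uniformly continuous in the state and has modulus of continuity $o(\sqrt r)$ in the measure. The result is sharp. With modulus $O(\sqrt r)$ there may be no large deviation principle with any rate function, and the same is true for bounded Lipschitz coefficients with degenerate noise.

## 1. Introduction

In a weakly interacting system each particle solves a stochastic differential equation whose coefficients depend on its own state and on the empirical distribution of all the particles. As the number of particles grows, the empirical measure concentrates on solutions of a McKean–Vlasov equation. We study the exponential cost of departures from this behavior.

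When the noise is nondegenerate and free of interaction, the large deviation principle goes back to Dawson and Gärtner [8]. Interaction in the diffusion coefficient is harder, because the law of the system is then in general singular with respect to the laws of independent particles used in such arguments. The general result in this setting is Theorem 3.1 of Budhiraja, Dupuis and Fischer [6]. Its main hypothesis is uniqueness for the McKean–Vlasov equation under every square-integrable control. Later work with interacting noise [4, 5, 12] retains a hypothesis of this kind or imposes Lipschitz and structural conditions.

It is natural to hope that continuity and uniform ellipticity suffice, with no uniqueness at all. We show that this is false, and we find the modulus of continuity in the measure variable at which it becomes true.

The following heuristic explains the answer. A mismatch of size $\epsilon$ between two diffusion matrices separates two particles by $\epsilon\sqrt h$ in time $h$. Closing the gap with a drift costs entropy $\epsilon^2$, that is, $\epsilon^2/h$ per unit time. This is small when $h\gg\epsilon^2$, and the gap is then slightly larger than $\epsilon^2$. So the particles can be held near a prescribed law at little cost if a displacement $r$ of the empirical measure changes the diffusion matrix by $o(\sqrt r)$.

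Closing a gap by a drift is the idea of coupling by change of measure [2]. Synchronous coupling is not accurate enough for coefficients that are merely continuous in the state. We replace it by optimal transport in $\mathbb R^{dN}$, using the duality between gradient bounds and Wasserstein bounds [16].

Section 2 describes the model and Section 3 states the results. Section 4 contains the transport estimates. The two variational bounds are proved in Sections 5 and 6. Section 7 discusses earlier work and gives the counterexamples. The Appendix proves a bound on transition densities.

## 2. The model

Fix $T>0$ and let $\mathcal X=C([0,T],\mathbb R^d)$. For a Polish space $S$, we metrize weak convergence on $\mathcal P(S)$ by
$$\mathsf d(\mu,\nu)^2=\inf\{\mathbf E[\operatorname{dist}(X,Y)^2\wedge1]:X\sim\mu,\ Y\sim\nu\}.$$
The bounded Lipschitz metric satisfies $d_{BL}\le2\mathsf d$. We write $\theta_t$ for the time marginals of $\theta\in\mathcal P(\mathcal X)$ and $R(\cdot\|\cdot)$ for relative entropy.

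Let $b$ and $\sigma$ be functions on $\mathbb R^d\times\mathcal P(\mathbb R^d)$ with values in $\mathbb R^d$ and $\mathbb R^{d\times d_1}$, and put $a=\sigma\sigma^{\mathsf T}$. For each $N$, fix any weak solution of
$$dX^i_t=b(X^i_t,\mu^N_t)\,dt+\sigma(X^i_t,\mu^N_t)\,dW^i_t,\qquad X^i_0=x^{i,N},\quad i\le N, \tag{2.1}$$
where $\mu^N=N^{-1}\sum_i\delta_{X^i}$. Let $\mathbf P^N$ be its law on $\mathcal X^N$.

The *controlled system* is (2.1) with $dW^i$ replaced by $u^i\,dt+dW^i$, for progressively measurable $u^i$ on an arbitrary stochastic basis. Its *cost* is $\frac1{2N}\sum_i\mathbf E\int_0^T|u^i|^2dt$. The controlled limit equation is
$$dX_t=b(X_t,\theta_t)\,dt+\sigma(X_t,\theta_t)(u_t\,dt+dW_t),\qquad \operatorname{Law}(X)=\theta. \tag{2.2}$$
Given $\nu_0\in\mathcal P(\mathbb R^d)$, define
$$I(\theta)=\inf\ \frac12\mathbf E\int_0^T|u_t|^2dt. \tag{2.3}$$
The infimum is over weak solutions $(X,u,W)$ of (2.2) with $X_0\sim\nu_0$, and $\inf\emptyset=\infty$. This is the rate function of [6]; see Remark 3.2 there.

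## 3. Laplace principle

We keep the labels of [6] for the following assumptions.

- **(A1)** $N^{-1}\sum_i\delta_{x^{i,N}}\to\nu_0$.
- **(A2)** $b$ and $\sigma$ are continuous.
- **(A5)** For any sequence of weak solutions of the controlled systems with bounded cost, the empirical measures are tight.

Theorem 3.1 of [6] also assumes (A3), strong existence and uniqueness for (2.1), and (A4), weak uniqueness for (2.2). Assumption (A4) implies the following condition.

- **(U)** For weak solutions of (2.2), the law of $(X_0,u,W)$ determines that of $(X,u,W)$.

Our alternative to (U) involves the coefficients and initial data only.

- **(E1)** For some $\Lambda$, $\Lambda^{-1}\le a\le\Lambda$. For each $\mu$, the function $a(\cdot,\mu)$ is uniformly continuous.
- **(E2)** For each compact $\mathcal K\subset\mathcal P(\mathbb R^d)$, as $r\to0$,
$$\omega_{\mathcal K}(r):=\sup\{|a(x,\mu)-a(x,\nu)|:x\in\mathbb R^d,\ \nu\in\mathcal K,\ \mathsf d(\mu,\nu)\le r\}=o(\sqrt r).$$
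- **(E3)** Either $b$ is bounded, or $|b(x,\mu)|\le C(1+|x|)$ and $N^{-1}\sum_i|x^{i,N}|^2\to\int|x|^2d\nu_0<\infty$.

For example, (E2) holds if $a$ is Hölder continuous in $\mu$ for $d_{BL}$, uniformly in $x$, with any exponent above $1/2$. The drift is only continuous, so even the uncontrolled McKean–Vlasov equation may have many solutions. By Gronwall's lemma and the Arzelà–Ascoli theorem, (A1), (E1) and (E3) imply (A5).

**Theorem 3.1.** *Assume (A1), (A2) and one of the following:*

*(a) (A5) and (U);*

*(b) (E1)–(E3).*

*Then $I$ has compact level sets, and for every bounded continuous $F$ on $\mathcal P(\mathcal X)$,*
$$\lim_{N\to\infty}-\frac1N\log\mathbf E\,e^{-NF(\mu^N)}=\inf_\theta\{F(\theta)+I(\theta)\}.$$
*Equivalently, $\{\mu^N\}$ satisfies the large deviation principle with rate function $I$.*

Part (a) contains the theorem of [6]. The next result shows that neither (E2) nor ellipticity can be relaxed in part (b).

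**Theorem 3.2.** *Let $d=d_1=1$. In each of the following classes there are coefficients, and initial conditions satisfying (A1), for which $\{\mu^N\}$ satisfies no large deviation principle at speed $N$, whatever the rate function:*

*(a) $b=0$, $\frac12\le a\le\frac32$, and $|a(x,\mu)-a(y,\nu)|\le C\big(|x-y|+d_{BL}(\mu,\nu)^{1/2}\big)$;*

*(b) $b$ and $\sigma$ are bounded and Lipschitz for $d_{BL}$, and $\sigma$ does not depend on $\mu$.*

**Remark 3.3.** In Theorem 3.1(b), let $P^\theta$ be the law of the diffusion with coefficients $b(\cdot,\theta_t)$, $\sigma(\cdot,\theta_t)$ and initial law $\nu_0$. Girsanov's theorem [17] gives $I(\theta)=R(\theta\|P^\theta)$ if $\theta_0=\nu_0$, and $I(\theta)=\infty$ otherwise. This is the form of the rate function studied by Fischer [12]. We will not use it.

The proof of Theorem 3.1 starts from the formula [9, Proposition 1.4.2]
$$-\frac1N\log\mathbf E\,e^{-NF(\mu^N)}=\min_{\mathbf Q\in\mathcal P(\mathcal X^N)}\Big\{\frac1NR(\mathbf Q\|\mathbf P^N)+\mathbf E_{\mathbf Q}F(\mu^N)\Big\}. \tag{3.1}$$
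It has two parts, proved in Sections 5 and 6.

**Proposition 3.4.** *Assume (A1), (A2) and (A5). Suppose that $N^{-1}R(\mathbf Q^N\|\mathbf P^N)\to M<\infty$ along a subsequence. Along a further subsequence, $\mu^N$ converges in distribution under $\mathbf Q^N$ to a random measure $\mu$, and $I(\mu)$ is bounded by a random variable of mean at most $M$.*

**Proposition 3.5.** *Under the hypotheses of Theorem 3.1, let $I(\theta)<M<\infty$. There are $\mathbf Q^N$ under which $\mu^N\to\theta$ in probability and $\limsup_NN^{-1}R(\mathbf Q^N\|\mathbf P^N)\le M$.*

These imply Theorem 3.1. The minimizers in (3.1) have entropy at most $2N\|F\|_\infty$, so Proposition 3.4 shows that the lower limit of (3.1) is at least $\inf(F+I)$. Proposition 3.5 shows that the upper limit is at most $\inf(F+I)$.

For the level sets, let $I(\theta_n)\le M$. Proposition 3.5 gives $N_n\uparrow\infty$ and $\mathbf Q^{N_n}$ with entropy at most $N_n(M+1/n)$ and with $\mathbf E\,\mathsf d(\mu^{N_n},\theta_n)\le1/n$. By Proposition 3.4, a subsequence of $(\theta_n)$ converges to some $\theta$ with $I(\theta)\le M$.

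## 4. Auxiliary constructions

In this section $C$ depends only on $d$ and $\Lambda$. A field $A$ of symmetric matrices on $\mathbb R\times\mathbb R^d$ is *$\kappa$-flat* if it is smooth with bounded derivatives and $|A-\bar A|\le\kappa$ for a constant matrix $\bar A$ with $\Lambda^{-1}\le\bar A\le\Lambda$. No estimate will depend on the derivatives of $A$. Let $P_{s,t}$ be the transition operators of $\frac12A:\nabla^2$, and set $r_d=6(d+1)$.

**Lemma 4.1.** *For each $\varepsilon>0$ there is $\kappa>0$ with the following property. If $A$ is $\kappa$-flat, there are Borel functions $K_1,K_2$ with values in $[0,\infty]$ such that, for $0\le s<t\le2$ and $\phi\in C^1_b(\mathbb R^d)$,*
$$|\nabla P_{s,t}\phi-P_{s,t}\nabla\phi|^2(x)\le K_1(s,x,t)\,P_{s,t}|\nabla\phi|^2(x),$$
$$|\nabla^2P_{s,t}\phi|^2(x)\le K_2(s,x,t)\,P_{s,t}|\nabla\phi|^2(x).$$
*Moreover $\int_s^2K_1(s,x,t)\,dt\le\varepsilon$, and $K(s,x):=\int_s^2(t-s)^{1/2}K_2(s,x,t)\,dt$ satisfies*
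$$\sup_{x_0}\|K\|_{L^{r_d}([0,2]\times B_1(x_0))}\le C.$$

The proof is in the Appendix. We integrate over $t$ because, for continuous coefficients, the transition law at a fixed time can be singular [11].

On $\mathbb R^{dN}$ put $|\mathbf x|_N^2=N^{-1}\sum_i|x^i|^2$, and let $\mathsf W$ be the quadratic Wasserstein distance for this norm. Call an $\mathbb R^{dN}$-valued process *admissible* if
$$\mathbf Z_t=\mathbf Z_0+\int_0^t\boldsymbol\gamma_s\,ds+\mathbf M_t,\qquad d\langle M^i,M^j\rangle_t=\delta_{ij}\alpha^i_t\,dt,\qquad \Lambda^{-1}\le\alpha^i\le\Lambda.$$
Here $\mathbf Z_0$ is deterministic, $\boldsymbol\gamma$ is progressive and square integrable, and $\mathbf M$ is a continuous martingale starting at $0$. The components may depend on one another in any adapted way.

**Lemma 4.2.** *Let $A_1,\dots,A_N$ be $\kappa$-flat, with $\kappa$ as in Lemma 4.1 and associated functions $K^i$. Let $\pi_t$ be the law at time $t$ of independent diffusions with generators $\frac12A_i:\nabla^2$, started at $0$. For every admissible $\mathbf Z$,*
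$$\int_0^2\mathsf W^2(\operatorname{Law}\mathbf M_t,\pi_t)\,dt\le C\varepsilon\Big(|\mathbf Z_0|_N^2+\mathbf E\int_0^2|\boldsymbol\gamma|_N^2ds\Big)+\frac CN\sum_i\mathbf E\int_0^2|\alpha^i_s-A_i(s,Z^i_s)|^2K^i(s,Z^i_s)\,ds.$$

*Proof.* We use the following consequence of [1, Theorem 8.3.1] and the Riesz representation theorem. Let $(\nu_s)$ be a weakly continuous curve of laws with finite second moments. Suppose that for every $\Phi\in C_c^\infty$ the map $s\mapsto\nu_s(\Phi)$ is absolutely continuous, with derivative at most $V(s)\|\nabla\Phi\|_{L^2(\nu_s)}$ in absolute value. Then the quadratic Wasserstein distance between the endpoints is at most $\int V$.

Fix $t$, let $\mathbf P_{s,t}=\bigotimes_iP^i_{s,t}$, and put $U(s,\mathbf x,\mathbf c)=\mathbf P_{s,t}[\Phi(\cdot+\mathbf c)](\mathbf x)$. Apply Lemma 4.1 in the $i$th variable and Jensen's inequality in the others. This gives
$$|\nabla_{x^i}U-\nabla_{c^i}U|^2\le K_1^i\,\mathbf P_{s,t}|\nabla_i\Phi(\cdot+\mathbf c)|^2,\qquad|\nabla_{x^i}^2U|^2\le K_2^i\,\mathbf P_{s,t}|\nabla_i\Phi(\cdot+\mathbf c)|^2. \tag{4.1}$$

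We join $\pi_t$ to $\operatorname{Law}\mathbf M_t$ by two curves. The first is $\Phi\mapsto U(0,\lambda\mathbf Z_0,-\lambda\mathbf Z_0)$ for $0\le\lambda\le1$. It starts at $\pi_t$, and by (4.1) its squared $\mathsf W$-length is at most
$$N^{-1}\sum_i|Z_0^i|^2\int_0^1K_1^i(0,\lambda Z^i_0,t)\,d\lambda.$$

The second is $\nu_s(\Phi)=\mathbf E\,U(s,\mathbf Z_s,\mathbf M_s-\mathbf Z_s)$ for $0\le s\le t$. It starts where the first ends, and $\nu_t=\operatorname{Law}\mathbf M_t$. By Itô's formula,
$$\frac d{ds}\nu_s(\Phi)=\sum_i\mathbf E\Big[\gamma^i\cdot(\nabla_{x^i}U-\nabla_{c^i}U)+\tfrac12(\alpha^i-A_i):\nabla^2_{x^i}U\Big].$$
By (4.1) and the Cauchy–Schwarz inequality, its $\mathsf W$-speed is at most $V_1+V_2$, where
$$V_1^2=N^{-1}\sum_i\mathbf E|\gamma^i|^2K_1^i,\qquad V_2^2=N^{-1}\sum_i\mathbf E|\alpha^i-A_i|^2K_2^i,$$
with $K_1^i,K_2^i$ evaluated at $(s,Z^i_s,t)$. Finally,
$$\Big(\int_0^tV_1\,ds\Big)^2\le2\int_0^tV_1^2\,ds,\qquad\Big(\int_0^tV_2\,ds\Big)^2\le C\int_0^t(t-s)^{1/2}V_2^2\,ds.$$
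Integrating over $t$ gives the claim. ∎

We now pass to uniformly continuous coefficients on short time intervals.

**Proposition 4.3.** *Fix $\varepsilon>0$ and a modulus of continuity $\varpi$. There are $h_0>0$ and $C_\varepsilon$, independent of $N$, such that the following holds for $h\le h_0$. Let $\mathbf y\in\mathbb R^{dN}$, and let $c$ be a matrix field on $[0,2h]\times\mathbb R^d$ with modulus $\varpi$ and $\Lambda^{-1}\le c\le\Lambda$. Then there are laws $\pi_t$ such that, for every admissible $\mathbf Z$,*
$$\begin{aligned}\frac1h\int_0^{2h}\mathsf W^2(\operatorname{Law}\mathbf M_t,\pi_t)\,dt\le{}&\varepsilon\Big(|\mathbf Z_0-\mathbf y|_N^2+h\,\mathbf E\int_0^{2h}|\boldsymbol\gamma|_N^2dt+h^2\Big)\\&+C_\varepsilon h\Big(\frac1{Nh}\sum_i\mathbf E\int_0^{2h}|\alpha^i_t-c(t,Z^i_t)|^3dt\Big)^{2/3}.\end{aligned}$$

*Proof.* Replace $\mathbf Z_t$ by $h^{-1/2}(\mathbf Z_{hs}-\mathbf y)$, and put $c_i(s,x)=c(hs,y^i+\sqrt h\,x)$ and $e^i_s=|\alpha^i_s-c_i(s,Z^i_s)|$. In these variables the claim reads
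$$\int_0^2\mathsf W^2ds\le\varepsilon\Big(|\mathbf Z_0|_N^2+\mathbf E\int_0^2|\boldsymbol\gamma|^2_Nds+h\Big)+C_\varepsilon\Big(\frac1N\sum_i\mathbf E\int_0^2(e^i)^3ds\Big)^{2/3}. \tag{4.2}$$

Fix $m\ge1$, and take $\kappa$ from Lemma 4.1 with $1/m$ in place of $\varepsilon$. The oscillation of $c_i$ on $[0,2]\times B_{h^{-1/4}}$ tends to zero with $h$. So for small $h$, cutting off and mollifying gives $\kappa$-flat fields $A_i$ with $|A_i-c_i|\le h$ on that set. Let $\pi_t$ be as in Lemma 4.2.

Let $S_i$ be the first time at which $\int_0^s|\gamma^i|^2\ge m$ or $|Z^i_s|\ge h^{-1/4}$, and let $S_i=2$ if there is none. If $h^{-1/4}\ge6\sqrt m$, the bound $\mathbf E\sup_s|M^i_s|^8\le C$ gives
$$\mathbf P(S_i<2)\le\frac1m\Big(|Z_0^i|^2+\mathbf E\int_0^2|\gamma^i|^2ds\Big)+Ch^2. \tag{4.3}$$
We apply Lemma 4.2 to $\hat Z^i_s=Z^i_0+\int_0^{s\wedge S_i}\gamma^i+M^i_s$, which has the same martingale part as $Z^i$.

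Krylov's estimate [14, Chapter 2], summed over unit balls, states the following. If a process $Z$ is a martingale after a stopping time $S$, with diffusion matrix between $\Lambda^{-1}$ and $\Lambda$, then
$$\mathbf E\Big[\int_S^2f(s,Z_s)\,ds\,\Big|\,\mathcal F_S\Big]\le C\sup_{x_0}\|f\|_{L^{d+1}([0,2]\times B_1(x_0))}.$$
Hence the times after $S_i$ contribute at most $C\,\mathbf P(S_i<2)$ to the $i$th integral in Lemma 4.2.

The drift of $\hat Z^i$ has energy at most $m$. Removing it by Girsanov's theorem, then using the Cauchy–Schwarz inequality and Krylov's estimate for $(K^i)^6$, gives $\mathbf E\int_0^2K^i(s,\hat Z^i_s)^3ds\le C_m$. Before $S_i$ we have $|\alpha^i-A_i|\le e^i+h$. By Hölder's inequality, these times contribute in total at most
$$C_m\Big(\frac1N\sum_i\mathbf E\int_0^2(e^i)^3ds\Big)^{2/3}+C_mh^2.$$
Together with (4.3), this gives (4.2) when $m$ is large and then $h$ is small. ∎

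## 5. Variational lower bound

We use Lemmas 5.1 and 5.2 of [6]. Their proofs require neither (A3) nor (A4), and the stochastic basis may vary with $N$. Controls are regarded as relaxed controls, that is, as measures $\delta_{u_t}(dy)\,dt$.

**Lemma 5.1** ([6]). *Assume (A1), (A2) and (A5). For weak solutions of the controlled systems with bounded cost, the random measures $N^{-1}\sum_i\delta_{(X^i,u^i,W^i)}$ are tight. Every limit in distribution is almost surely the law of a weak solution of (2.2) with a relaxed control and with initial law $\nu_0$.*

*Proof of Proposition 3.4.* Use the density $d\mathbf Q^N/d\mathbf P^N$ to change measure on the space carrying (2.1). By Girsanov's theorem under finite entropy [17], there are progressive $u^i$ such that the $W^i-\int_0^\cdot u^i$ are independent Wiener processes under the new measure, and
$$\frac12\sum_i\mathbf E\int_0^T|u^i|^2dt\le R(\mathbf Q^N\|\mathbf P^N).$$
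Under the new measure the particles therefore solve a controlled system, with costs whose upper limit is at most $M$. Apply Lemma 5.1.

The quadratic cost is lower semicontinuous, so the cost of the limit has mean at most $M$. Replacing a relaxed control by its barycenter preserves (2.2) and does not raise the cost. Hence the cost of the limit bounds $I(\mu)$. ∎

## 6. Variational upper bound

We prove Proposition 3.5. Fix a solution $(X,u,W)$ of (2.2) with law $\theta$, initial law $\nu_0$ and cost less than $M$.

Both constructions start from an i.i.d. sample of size $N$ from $\nu_0$. We reorder it as $\zeta^1,\dots,\zeta^N$ so as to minimize $N^{-1}\sum_i|\zeta^i-x^{i,N}|^2\wedge1$. By (A1) and the law of large numbers, the minimum tends to zero in mean. In the unbounded case of (E3) the same holds without the truncation, and we omit it.

### 6.1. Weak uniqueness

Assume (A5) and (U). Choose bounded adapted step processes $u^n$ converging to $u$ in $L^2$. The future increments of $W$ are independent of the past. Successive conditioning at the jump times therefore gives bounded Borel maps $U^n$ such that
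$$(\zeta,U^n(\zeta,\xi,W),W)\ \text{ has the law of }\ (X_0,u^n,W)$$
whenever $\zeta\sim\nu_0$, a uniform variable $\xi$ and $W$ are independent. On each interval of constancy, $U^n$ depends on $W$ only up to the left endpoint.

Enlarge the initial $\sigma$-field of (2.1) by the $\zeta^i$ and by i.i.d. uniform variables $\xi^i$, all independent of the system. Define recursively in time
$$\bar W^i=W^i-\int_0^\cdot u^i\,dt,\qquad u^i=U^n(\zeta^i,\xi^i,\bar W^i).$$
After a Girsanov change of measure with entropy $\frac N2\mathbf E\int|u^n|^2dt$, the $\bar W^i$ are independent Wiener processes. The particles then solve the controlled system driven by the $\bar W^i$.

Let $n=n(N)\to\infty$ slowly. By the law of large numbers, the empirical measure of $(x^{i,N},u^i,\bar W^i)$ converges in probability to the law of $(X_0,u,W)$. Lemma 5.1 and (U) give $\mu^N\to\theta$ in probability. The law $\mathbf Q^N$ of the particles under the new measure has the required entropy bound, because entropy decreases under mappings. ∎

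### 6.2. Elliptic noise

Assume (E1)–(E3). Put $a_\theta(t,x)=a(x,\theta_t)$ and $b_\theta(t,x)=b(x,\theta_t)$. Let $\omega=\omega_{\mathcal K}$ for the compact set $\mathcal K=\{\theta_t:t\le T\}$. By (E1) and (E2), $a_\theta$ is uniformly continuous, with a bounded modulus $\varpi$.

Project the drift in (2.2) onto the filtration of $X$. Under $\theta$, the canonical process $Y$ is then an Itô process with diffusion matrix $a_\theta(t,Y_t)$ and a drift $\beta_t=\beta(t,Y)$ satisfying
$$\frac12\mathbf E\int_0^T\big|a_\theta^{-1/2}(\beta-b_\theta)\big|^2dt<M,\qquad B:=\mathbf E\int_0^T|\beta|^2dt<\infty. \tag{6.1}$$

Given the $\zeta^i$, let $Y^i$ be independent with laws $\theta(\cdot\,|\,Y_0=\zeta^i)$ and drifts $\beta^i$. Up to order, these form an i.i.d. sample from $\theta$. Put $\tilde Y^i=Y^i-\zeta^i+x^{i,N}$. The empirical measure of the $\tilde Y^i$ converges to $\theta$ in probability. We will steer the particles to follow $\tilde{\mathbf Y}$.

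*Step 1: Construction.* Fix $\eta\in(0,1)$ and a small $h$. We define deterministic times $0=t_0<t_1<\cdots$ and construct $(\mathbf X,\mathbf Y)$ jointly, one interval at a time.

Suppose both are defined up to $t_k$. Let $\mathcal F_k$ be the $\sigma$-field they generate, and put $\mathbf z_k=\tilde{\mathbf Y}_{t_k}-\mathbf X_{t_k}$, so that $\mathbf z_0=0$. If $t_k+2h\le T$, consider two continuations on $[t_k,t_k+2h]$, conditionally on $\mathcal F_k$. The process $\mathbf Y$ follows its conditional law given its own past. The process $\mathbf X$ solves
$$dX^i_t=v^i_t\,dt+\sigma(X^i_t,\mu^N_t)\,dW^i_t,\qquad\mathbf v=h^{-1}\mathbf z_k\,1_{[t_k,t_k+h]}. \tag{6.2}$$
The martingale problems for (2.1) and (6.2) are well posed, since their diffusion matrix is continuous, bounded and uniformly elliptic [19, Chapters 7 and 10].

Let $\mathbf M^X_t$ and $\mathbf M^Y_t$ be the increments of the two martingale parts over $[t_k,t_k+t]$. Put
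$$w_k(t)=\mathbf E\,\mathsf W^2\big(\operatorname{Law}(\mathbf M^X_t|\mathcal F_k),\operatorname{Law}(\mathbf M^Y_t|\mathcal F_k)\big),\qquad\bar w_k=\frac1h\int_0^{2h}w_k(t)\,dt.$$
Choose $\Delta_k\in[h,(1+\eta)h]$ with $w_k(\Delta_k)\le\bar w_k/\eta$, and set $t_{k+1}=t_k+\Delta_k$.

Couple $\mathbf M^X_{\Delta_k}$ and $\mathbf M^Y_{\Delta_k}$ optimally given $\mathcal F_k$; this can be done measurably [20, Corollary 5.22]. Extend the coupling to the paths on $[t_k,t_{k+1}]$ by conditioning on these two variables. Then
$$\mathbf z_{k+1}=\int_{t_k}^{t_{k+1}}\boldsymbol\beta\,dt+\mathbf r_{k+1},\qquad\mathbf E|\mathbf r_{k+1}|_N^2\le\bar w_k/\eta. \tag{6.3}$$
Once $t_k+2h>T$, run the two continuations independently up to $T$ and stop. By induction, $\mathbf Y$ has the law prescribed above. Let $\mathbf Q^N$ be the law of $\mathbf X$.

*Step 2: Tracking error.* Below, $o(1)$ refers to $N\to\infty$ with $h$ and $\eta$ fixed, and $C$ is independent of $N$, $h$ and $\eta$. Put
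$$Z_k=\mathbf E|\mathbf z_k|_N^2,\qquad B_k=\mathbf E\int_{t_k}^{t_k+2h}|\beta|^2dt,\qquad D_k^2=\frac1h\int_{t_k}^{t_k+2h}\mathbf E\,\mathsf d(\mu^N_t,\theta_t)^2dt.$$
In $D_k$, the measure $\mu^N_t$ refers to the continuation (6.2). Note that $\sum_kB_k\le2B$. Coupling $\mathbf M^X_t$ and $\mathbf M^Y_t$ optimally for each fixed $t$ shows that
$$D_k^2\le C(Z_k+hB_k+\bar w_k)+o(1). \tag{6.4}$$

Apply Proposition 4.3 to both continuations, conditionally on $\mathcal F_k$, with $\varepsilon=\eta^2$, $\mathbf y=\tilde{\mathbf Y}_{t_k}$ and $c=a_\theta(t_k+\cdot,\cdot)$. The mismatch $|\alpha^i-c|$ is at most $\varpi(|\zeta^i-x^{i,N}|)$ for $\tilde{\mathbf Y}$, and at most $\omega(\mathsf d(\mu^N_t,\theta_t))$ for $\mathbf X$. The triangle inequality and Jensen's inequality give
$$\bar w_k\le C\eta^2(Z_k+hB_k+h^2)+C_\eta h\Big(\frac1h\int_{t_k}^{t_k+2h}\mathbf E\,\omega(\mathsf d(\mu^N_t,\theta_t))^3dt\Big)^{2/3}+o(1). \tag{6.5}$$

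We now use (E2). Since $\omega$ is bounded and $\omega(r)=o(\sqrt r)$, for each $\tau>0$ we have $\omega(r)^3\le(\tau r)^{3/2}+C_\tau r^2$. The second term in (6.5) is therefore at most $C_\eta h(2\tau D_k+C_\tau D_k^{4/3})$. Choose $\tau$ small in terms of $\eta$, and then $h$ small. By Young's inequality this term is at most $\eta^2(D_k^2+h^2)$.

Insert (6.4) and absorb $\bar w_k$ on the left. For small $\eta$,
$$\bar w_k\le C\eta^2(Z_k+hB_k+h^2)+o(1).$$
By (6.3), $Z_{k+1}\le4hB_k+2\bar w_k/\eta$. There are at most $T/h$ steps, so summing both inequalities yields, for small $\eta$,
$$\sum_kZ_k\le Ch+o(1),\qquad\sum_k\mathbf E|\mathbf r_k|_N^2\le C\eta h+o(1). \tag{6.6}$$

*Step 3: Passage to the limit.* Let $\mathcal Tf$ equal $h^{-1}\int_{t_{k-1}}^{t_k}f$ on $[t_k,t_k+h]$ for $k\ge1$, and zero elsewhere. The operator $\mathcal T$ has norm at most $\sqrt2$ on $L^2[0,T]$. For continuous $f$, we have $\mathcal Tf\to f$ in $L^2$ as $h,\eta\to0$, uniformly over the possible grids. By density this holds for every $f\in L^2$. By (6.3) and (6.6),
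$$\mathbf E\int_0^T|\mathbf v-\mathcal T\boldsymbol\beta|_N^2dt\le C\eta+o(1).$$

On the interval following $t_k$, the distance $|X^i-\tilde Y^i|$ is at most $|z_k^i|+\int|\beta^i|$ plus the oscillations of the two martingales. The fourth moments of these oscillations, summed over $k$, are $O(h)$.

Now let $\eta=\eta_N$ and $h=h_N$ tend to zero slowly enough, with $h_N$ small in terms of $\eta_N$. We obtain
$$\mathbf E\int_0^T|\mathbf v-\boldsymbol\beta|_N^2dt\to0,\qquad\frac1N\sum_i\mathbf E\sup_t|X^i_t-\tilde Y^i_t|^2\to0. \tag{6.7}$$
In particular, $\mu^N\to\theta$ in probability.

*Step 4: Entropy.* Each step of the construction can be performed by first drawing the new piece of $\mathbf X$ from (6.2), and then the new piece of $\mathbf Y$ from a kernel given everything drawn so far. Keep these kernels, but use (2.1) in place of (6.2). By the Markov property, $\mathbf X$ then has law $\mathbf P^N$. The chain rule for entropy and Girsanov's theorem give
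$$\frac1NR(\mathbf Q^N\|\mathbf P^N)\le\frac1{2N}\sum_i\mathbf E\int_0^T\big|a^{-1/2}(X^i_t,\mu^N_t)\big(v^i_t-b(X^i_t,\mu^N_t)\big)\big|^2dt.$$
For a uniformly chosen index $i$, the pair $(Y^i,\beta^i)$ has the law of $(Y,\beta)$. By (6.7) and (A2), the right side converges to the first expression in (6.1); uniform integrability follows from (E1), (E3) and (6.7). This proves Proposition 3.5, and hence Theorem 3.1. ∎

## 7. Remarks and extensions

### 7.1. Comparison with existing results

Dawson and Gärtner [8] need no uniqueness for the limit equation, but they exclude interaction in the noise. Theorem 3.1(b) allows such interaction and, like [8], requires no Hölder regularity in the state. It does not cover the unbounded coefficients permitted by their Lyapunov conditions. Singular interactions in the drift are treated in [13].

For interacting noise, Budhiraja and Conroy [5] assume that the coefficients are Lipschitz and that $\sigma$ does not depend on the state. Bezemek and Spiliopoulos [4] study a multiscale model with bounded, elliptic, Lipschitz coefficients and with $\sigma$ twice differentiable in both state and measure.

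It is remarked in Section 3 of [6] that Lipschitz coefficients satisfy (A4). Theorem 3.2(b) shows that this is not so in general. The theorem of [6], which assumes (A4), is unaffected. In the elliptic Lipschitz case, Theorem 3.1(b) gives the conclusion without (A4).

We do not determine whether (E2) can be weakened when $a$ is more regular than Lipschitz in the state.

### 7.2. The critical modulus

We prove Theorem 3.2(a). Let $\nu_0$ be uniform on $[0,2\pi]$, and let $\theta^*$ be the law of Brownian motion started from $\nu_0$. The coefficient will be built so that any small departure from uniformity modulo $2\pi$ excites a larger one.

*The coefficient.* Let $\psi(y)=\min(y,1/y)$ and $\psi(0)=0$. For $r\ge0$ put
$$G(x,r)=\frac12\sum_{k\ge1}2^{-k}\psi(4^kr)\cos(2^kx).$$
Summing geometric series gives
$$|G|\le\tfrac12,\qquad\sum_k\psi(4^kr)\le\tfrac83,\qquad|G(x,r)-G(x,r')|\le C|r-r'|^{1/2},\qquad G(x,0)=0.$$

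Let $L_j=2\pi\ell\,8^j$, where $\ell$ is a large integer depending on $T$. Let $\chi_j:\mathbb R\to[0,1]$ be 1-Lipschitz, equal to $1$ on $[\frac34L_j,\frac54L_j]$, and zero outside $[\frac12L_j,\frac32L_j]$. Define
$$q(\mu)=\sup_{n\ge1}\frac1n\Big|\int e^{inx}d\mu\Big|,\qquad s(\mu)=\sum_{j\ge1}(-1)^j\min\Big\{4^{-j},\Big(\int\chi_j\,d\mu-4^{-j}\Big)^+\Big\}.$$
Both are Lipschitz for $d_{BL}$; for $s$, use that the $\chi_j$ have disjoint supports. Take $b=0$ and $\sigma=\sqrt a$, where
$$a(x,\mu)=1+G\big(x,(32q(\mu)+s(\mu))^+\big).$$
This coefficient has the stated regularity.

Let $\nu^j=(1-3\cdot4^{-j})\nu_0+3\cdot4^{-j}\nu_0(\cdot-L_j)$. Suppose that $X_0\sim\nu^j$ and $\mathbf E|X_t-X_0|^2\le6T$. For large $\ell$, Chebyshev's inequality gives $\mathbf P(|X_t-X_0|\ge L_i/8)\le4^{-i}$ for all $i$. Hence $\mathbf E\chi_i(X_t)\le4^{-i}$ for $i\ne j$, and $\mathbf E\chi_j(X_t)\ge2\cdot4^{-j}$. It follows that
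$$s(\operatorname{Law}X_t)=(-1)^j4^{-j}. \tag{7.1}$$
This applies to Brownian motion, and to any solution of (2.2) with $\mathbf E\int u^2dt\le1$.

**Lemma 7.1.** *There are $\delta,\eta\in(0,1)$ with the following property. If $j$ is even and $4^{-j}\le\delta$, then every solution of (2.2) with $X_0\sim\nu^j$ and $\mathbf E\int_0^Tu^2dt\le\eta$ satisfies $\sup_t32q(\theta_t)>\delta$.*

*Proof.* Put $e(t)=(\mathbf Eu_t^2)^{1/2}$ and $r(t)=32q(\theta_t)+4^{-j}$. By (7.1), the diffusion coefficient at time $t$ is $1+G(\cdot,r(t))$. We need two estimates.

First, suppose that $r\le\rho$ on $[t',t]$. Then $|G|\le C\sqrt\rho$ there. Duhamel's formula for $\mathbf Ee^{inX_t}$ and the bound $(1-e^{-n^2\tau/2})/n\le\sqrt\tau$ give
$$r(t)\le r(t')+C\sqrt{\rho(t-t')}+64\int_{t'}^te. \tag{7.2}$$

Second, let $n=2^k$ and $y(t)=-n^{-1}\mathbf E\cos(nX_t)$, so that $|y|\le r/32$. When $r\le n^{-2}$, the constant term in the Fourier series of $(1+G)\cos(nx)$ is $nr/4$. The other terms have total expectation at most
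$$nq+\tfrac12\sum_m2^{-m}\psi(4^mr)(2^m+n)\,q\le3nq\le nr/8$$
in absolute value, where $q=q(\theta_t)$. Itô's formula therefore gives
$$\dot y\ge\frac{n^2}{16}\,r-2e\qquad\text{when }r\le n^{-2}. \tag{7.3}$$

By the Hardy–Littlewood maximal inequality, there is $t_0\in[T/3,2T/3]$ such that $\int_{t_0-\tau}^{t_0+\tau}e\le C_T\sqrt\eta\,\tau$ for all $\tau\le T/3$. Let $H\ge2$ be a constant to be chosen, and put $J_k=[t_0-H4^{-k},t_0+H4^{-k}]$. Choose $k_0\ge1$ with $H4^{-k_0}\le T/3$, and set $\delta=4^{-k_0}/2$.

Suppose that the conclusion fails. Then $4^{-j}\le r\le4^{-k_0}$ on $[0,T]$. So there is a largest $k\ge k_0$ with $r\le4^{-k}$ on $J_k$. Put $\rho=4^{-k}$. By maximality, $r(t_1)>\rho/4$ for some $t_1\in J_{k+1}$. If $H\sqrt\eta$ is small, (7.2) gives $r\ge\rho/8$ on $[t_1-c\rho,t_1]$, for an absolute constant $c\in(0,1)$.

Multiply (7.3) by $w(t)=\exp(-|t-t_1|/\rho)$, and integrate by parts over $J=[t_1-H\rho/2,t_1+H\rho/2]\subset J_k$. Since $|y|\le r/32$ and $|w'|=w/\rho$, we obtain
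$$\frac{c\rho}{768}\le\frac1{32\rho}\int_Jwr\,dt\le\rho\exp(-H/2)+2C_TH\sqrt\eta\,\rho.$$
This is impossible if $H$ is large and then $\eta$ is small. ∎

*Proof of Theorem 3.2(a).* The functional $\theta\mapsto\sup_t32q(\theta_t)$ is continuous and vanishes at $\theta^*$. Hence there is a continuous $F$ with values in $[0,1]$ that vanishes on an open neighborhood $O$ of $\theta^*$ and equals $1$ wherever the functional exceeds $\delta$.

Fix $j$, and take initial conditions whose empirical measures converge to $\nu^j$.

Suppose that $j$ is even and large. By Lemma 7.1, $\inf(F+I)\ge\eta/2$ for the rate function with initial law $\nu^j$. Proposition 3.4 and (3.1) then give, for large $N$,
$$\mathbf P(\mu^N\in O)\le\mathbf Ee^{-NF(\mu^N)}\le e^{-N\eta/4}.$$

Suppose that $j$ is odd. The empirical measure of the $x^{i,N}+W^i$ converges to the law $\theta^j$ of Brownian motion started from $\nu^j$. Along $\theta^j$ we have $q=0$ and, by (7.1), $s=-4^{-j}$. So with probability tending to one, $32q+s<0$ along this empirical measure throughout $[0,T]$. A solution of (2.1) agrees with $x^{i,N}+W^i$ until $32q+s$ first reaches $0$. Therefore $\mu^N\to\theta^j$ in probability.

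Now $\nu^j\to\nu_0$ and $\theta^j\to\theta^*$. Choose $N_j\uparrow\infty$ fast enough, and use the $j$th initial conditions at $N=N_j$. For all other $N$, use initial conditions converging to $\nu_0$. Then (A1) holds. Along odd $j$ we have $\mu^{N_j}\to\theta^*$ in probability, while along even $j$ we have $\mathbf P(\mu^{N_j}\in O)\le e^{-N_j\eta/4}$.

If a large deviation principle held, its upper bound on a closed ball around $\theta^*$ inside $O$ would force the rate function to have infimum zero on $O$. Its lower bound on $O$ would then fail. ∎

### 7.3. Degenerate Lipschitz coefficients

We prove Theorem 3.2(b). Let
$$b(x,\mu)=m(\mu):=\int(y^+\wedge1)\,\mu(dy),\qquad\sigma(x)=x^+\wedge2,\qquad\nu_0=\delta_0.$$
Let $\xi\ge1$ satisfy $\mathbf P(\xi\ge y)=y^{-3}$ for $y\ge1$, so that $\mathbf E\xi^2=3$. The next lemma uses a barrier argument. A similar one proves nonuniqueness for uncontrolled equations with Hölder coefficients in [3].

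**Lemma 7.2.** *There is $c>0$ such that, for all $\epsilon\in(0,1)$, every solution of (2.2) with $X_0=\epsilon$ and constant control $u\equiv\xi$ independent of $W$ satisfies $m(\theta_t)>ct^4$ on $[0,T]$.*

*Proof.* The function $m_t=m(\theta_t)$ is continuous and $m_0>0$. So it suffices to show that $m_s\ge cs^4$ on $[0,t]$ implies $m_t>ct^4$. Constants below depend only on $T$, and $c\le1$.

Until $X$ first reaches $2$,
$$X_t=\epsilon\,\mathcal E_t+\int_0^tm_s\,\mathcal E_t/\mathcal E_s\,ds,\qquad\mathcal E_t=\exp\big(W_t+(\xi-\tfrac12)t\big).$$
On the event $\{\sup_{s\le T}|W_s|\le1\}$, the right side is at least $c_1ct^5e^{\xi t/4}$. Put $L=\log(C/(ct^5))$, with $C$ large. On that event, $X$ reaches $2$ by time $t$ whenever $\xi\ge4L/t$. This has probability at least $c_2(t/L)^3$.

The drift is nonnegative and $\sigma\le2$. So after reaching $2$, the process stays above $1$ up to time $T$ with conditional probability at least $c_3>0$. Thus $m_t\ge c_2c_3(t/L)^3$. This exceeds $ct^4$ for small $c$, because $ctL^3\to0$ as $c\to0$, uniformly in $t\le T$. ∎

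*Proof of Theorem 3.2(b).* Start all particles at $\epsilon$, and give them i.i.d. constant controls distributed as $\xi$. The corresponding Girsanov change of measure has entropy $3TN/2$. By Lemmas 5.1 and 7.2, the event $E_N=\{m(\mu^N_T)\ge cT^4/2\}$ has probability tending to one under the new measure. The entropy inequality gives $\mathbf P(E_N)\ge e^{-2TN}$ for large $N$.

Take $x^{i,N}=1/j$ for $N=N_j$, along a sufficiently sparse sequence, and $x^{i,N}=0$ for all other $N$. Then (A1) holds. A large deviation upper bound would force the rate function to be finite at some $\theta$ with $m(\theta_T)>0$. But for all $N$ outside the sequence the particles stay at $0$, so the open set $\{\theta:m(\theta_T)>0\}$ has probability zero. The lower bound therefore fails. ∎

## Appendix: Estimates for transition densities

We prove Lemma 4.1. A linear change of variables reduces it to $\bar A=\mathrm{Id}$. Let $p(s,x;t,y)$ be the transition density for $A$, and let $g(s,x;t,y)$ be that of Brownian motion. Weight properties of such densities are studied in [10]. We give direct proofs of the bounds we need.

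Let $\int f\,dy=0$. Hölder's inequality and the Gaussian Poincaré inequality in $L^{4/3}$ [18] give
$$\Big|\int f\phi\,dy\Big|\le C\sqrt{t-s}\,\Big(\int f^4g^{-3}dy\Big)^{1/4}\|\nabla\phi\|_{L^{4/3}(g)}.$$
By Hölder's inequality again,
$$\|\nabla\phi\|_{L^{4/3}(g)}\le\Big(\int g^3p^{-2}dy\Big)^{1/4}\big(P_{s,t}|\nabla\phi|^2\big)^{1/2}.$$
Since $\nabla P_{s,t}\phi-P_{s,t}\nabla\phi=\int\nabla_x(p-g)\,\phi-\int(p-g)\nabla\phi$, the pointwise inequalities of the lemma hold with
$$K_1=C\Big(\int\big(|p-g|^4+(t-s)^2|\nabla_x(p-g)|^4\big)g^{-3}dy\Big)^{1/2}\Big(\int g^3p^{-2}dy\Big)^{1/2},$$
$$K_2=C(t-s)\Big(\int|\nabla_x^2p|^4g^{-3}dy\Big)^{1/2}\Big(\int g^3p^{-2}dy\Big)^{1/2}.$$

Write $\|f\|_{s,x}^4=\int_{s+1}^{s+2}\!\int|f|^4g^{-3}\,dy\,dt$. We prove three statements, uniformly over $\kappa$-flat fields with $\kappa$ small.

1. $\|p-g\|_{s,x}+\|\nabla_x(p-g)\|_{s,x}\to0$ as $\kappa\to0$, uniformly in $(s,x)$.
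2. The function $(s,x)\mapsto\|\nabla_x^2p\|_{s,x}$ has $L^{2r_d}$ norm at most $C$ on every unit box.
3. $\int_{s+1}^{s+2}\!\int g^3p^{-2}\,dy\,dt\le C$.

These suffice. Flatness is preserved by parabolic scaling. By the Cauchy–Schwarz inequality, the range $2^{-n}\le t-s\le2^{1-n}$ contributes $2^{-n}o_\kappa(1)$ to $\int K_1dt$ and at most $C2^{-n/2}$ to the local $L^{r_d}$ norm of $K$. Sum over $n\ge0$.

By translation we work near $(s,x)=(0,0)$. Let $Q_\varrho(t,y)$ be the box centered at $(t,y)$ with half-widths $\varrho^2$ in time and $\varrho$ in space. Let $\mathcal L=\partial_s+\frac12A:\nabla^2$. We use two standard estimates [15], valid for each $1<q<\infty$ when $\kappa$ is small.

- If $u(s,x)=\iint pf\,dy\,dt$ with $f$ supported in $(0,4)\times\mathbb R^d$, then $\|u\|_q+\|\nabla^2u\|_q\le C\|f\|_q$ on $[-1,4]\times\mathbb R^d$.
- If $\mathcal Lu=f$ in $Q_{2\varrho}$, then $\|u\|_{W^{1,2}_q(Q_\varrho)}\le C_\varrho(\|u\|_{L^1(Q_{2\varrho})}+\|f\|_{L^q(Q_{2\varrho})})$. For $q>d+2$ the left side controls $\sup_{Q_\varrho}(|u|+|\nabla u|)$.

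We call these the global and the interior estimate.

*Step 1: Closeness to the Gaussian.* Let $f$ be smooth and supported in $(\tau,4)\times\mathbb R^d$, with $\tau>0$ and $\|f\|_{4/3}\le1$. Put $u=\iint pf$ and $u^0=\iint gf$. Then
$$\mathcal L(u-u^0)=-\tfrac12(A-\mathrm{Id}):\nabla^2u^0.$$
The global estimate gives $\|u-u^0\|_{4/3}\le C\kappa$. Near the origin $|\nabla^2u^0|\le C_\tau$, so the interior estimate bounds $u-u^0$ and its gradient at the origin by $C_\tau\kappa$. By duality, with the pole at the origin,
$$\|p-g\|_{L^4((\tau,4)\times\mathbb R^d)}+\|\nabla_x(p-g)\|_{L^4((\tau,4)\times\mathbb R^d)}\le C_\tau\kappa. \tag{A.1}$$

*Step 2: Tails.* Fix a small $\varrho$ depending only on $d$. Let $f$ be supported in $Q_\varrho(t_0,y_0)$, where $t_0\in[\frac12,3]$, with $\|f\|_{4/3}\le1$. The global and interior estimates give $|u|\le C$ on the boundary of $Q_{2\varrho}(t_0,y_0)$.

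For $(s,x)\in Q_{2\varrho}(0,0)$, the strong Markov property bounds $|u(s,x)|$ by $C$ times the probability of hitting $Q_{2\varrho}(t_0,y_0)$. The exponential martingale inequality and duality give
$$\|p(s,x;\cdot)\|_{L^4(Q_\varrho(t_0,y_0))}\le C\exp\Big(-\frac{((|y_0|-C\varrho)^+)^2}{2(1+\kappa)(t_0+8\varrho^2)}\Big).$$
Summing over boxes, for small $\varrho$ and $\kappa$,
$$\int_{1/2}^3\int p(s,x;t,y)^4e^{1.7|y|^2/t}\,dy\,dt\le C. \tag{A.2}$$

For fixed $(t,y)$ with $t\ge\frac12$, the interior estimate in the variables $(s,x)$ gives
$$|\nabla_xp(0,0;t,y)|+\|\nabla_x^2p(\cdot\,;t,y)\|_{L^{2r_d}(Q_\varrho(0,0))}\le C\int_{Q_{2\varrho}(0,0)}p(s,x;t,y)\,ds\,dx.$$
By Minkowski's inequality, the left side also satisfies the weighted bound (A.2). For $(s,x)\in Q_\varrho(0,0)$ and $1\le t-s\le2$ we have $g^{-3}\le Ce^{1.6|y|^2/t}$.

Statement 2 now follows from Minkowski's inequality, since $2r_d\ge4$. Statement 1 follows by using (A.1) for bounded $y$ and the weighted bounds for large $y$.

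*Step 3: Lower bound near the pole.* We show that for each compact set $\mathcal C\subset(0,3)\times\mathbb R^d$, if $\kappa$ is small then
$$\iint_{\mathcal C}p(0,0;t,y)^{-2}\,dy\,dt\le C_{\mathcal C}. \tag{A.3}$$
The argument combines a perturbative iteration in the manner of [7] with the John–Nirenberg stopping argument.

For a box $Q$, let $p_Q$ be the average of $p$ over $Q$, and let $\operatorname{osc}Q$ be the standard deviation of $p/p_Q$ over $Q$. We claim that there is an integer $m$ such that, for small $\gamma$ and then small $\kappa$, boxes contained in $\{t>0\}$ satisfy
$$\operatorname{osc}Q_\ell(z)\le\gamma\quad\Longrightarrow\quad\operatorname{osc}Q_{\ell/m}(z)\le\gamma. \tag{A.4}$$

Rescale so that $\ell=1$ and $p_Q=1$, where $Q=Q_1(z)$. By Plancherel's theorem, the equation
$$(\partial_t-\tfrac12\Delta)f=\tfrac12\nabla^2:\big((A-\mathrm{Id})\,p\,1_Q\big)$$
has a solution on $\mathbb R^{1+d}$ with $\|f\|_2\le C\kappa$. By the forward equation for $p$, the function $p-f-1$ solves the heat equation in $Q$. Its $L^2(Q)$ norm is at most $C(\gamma+\kappa)$. So its value at $z$ is $O(\gamma+\kappa)$, and on $Q_{1/m}(z)$ it differs from that value by at most $C(\gamma+\kappa)/m$. For small $\gamma$ and $\kappa$, it follows that
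$$\operatorname{osc}Q_{1/m}(z)\le2C(\gamma+\kappa)/m+C_m\kappa.$$
Taking $m\ge4C$ proves (A.4). We also require $\gamma m^{(d+2)/2}\le\frac12$ and $64\gamma^2<1$.

Since $g$ is smooth and positive, (A.1) provides a scale $\ell_0$ such that, for small $\kappa$, all boxes $Q$ of scale $\ell_0$ centered near $\mathcal C$ have $\operatorname{osc}Q\le\gamma$ and $p_Q\ge c>0$. By (A.4), the oscillation bound persists at all scales $\ell_0m^{-n}$.

Subdivide such a box $Q$ repeatedly into $m^{d+2}$ equal boxes. The average over a child is at least half the average over its parent. The maximal sub-boxes with average below $p_Q/2$ therefore have average at least $p_Q/4$. Their total measure is at most $4\gamma^2|Q|$, and $p\ge p_Q/2$ almost everywhere outside them. Iterating,
$$\big|Q\cap\{p<4^{-n}p_Q/2\}\big|\le(4\gamma^2)^{n+1}|Q|.$$
Since $64\gamma^2<1$, this proves (A.3).

*Step 4: Lower bound far from the pole.* Let $t_0\in[1,2]$, $y_0\in\mathbb R^d$ and $t'=t_0-2\varrho^2$. Let $Y$ be the diffusion started at the origin, and let $E=\{|Y_{t'}-y_0|\le R_0\}$.

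If we add the drift $y_0/t'$, the event $E$ has probability at least $\frac12$, for a radius $R_0$ depending only on $d$. Girsanov's theorem and Hölder's inequality with exponents $5$ and $5/4$ then give
$$\mathbf P(E)\ge2^{-5}\exp\Big(-\frac58\,\frac{|y_0|^2}{(1-\kappa)t'}\Big).$$
By the Chapman–Kolmogorov equation and Jensen's inequality, for $t>t'$,
$$p(0,0;t,y)^{-2}\le\mathbf P(E)^{-2}\,\mathbf E\big[p(t',Y_{t'};t,y)^{-2}\,\big|\,E\big].$$
Applying (A.3) with the pole at $(t',Y_{t'})$ gives
$$\iint_{Q_\varrho(t_0,y_0)}p^{-2}\,dy\,dt\le C\exp\Big(\frac54\,\frac{|y_0|^2}{(1-\kappa)t'}\Big).$$
Since $g^3\le Ce^{-3|y|^2/(2t)}$ and $\frac54<\frac32$, summing over boxes proves statement 3 for small $\varrho$ and $\kappa$. ∎
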